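\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\title{Holography of time machines that defocus and twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve a holographic conformal field theory in a family of time machines, in any dimension $d\geq3$, where light circling a closed null geodesic is not only blueshifted but also defocused and twisted. The Misner-AdS time machines of Emparan and Toma\v{s}evi\'c are the members without defocusing or twist. The dual geometries are double Wick rotations of Kerr-AdS, which we construct globally. We find that the bulk splits at the chronology horizon only in the Misner case. In all the others, the stress tensor is finite at generic points of the horizon and excitations cross it. Chronology can nevertheless be protected, since the stress tensor diverges on a wall behind the horizon. We prove that the analytically extended bulk contains no closed causal curve if and only if the twist does not exceed an explicit threshold set by the defocusing. Without twist, this bulk is also geodesically complete. Above the threshold, closed timelike curves form in a smooth vacuum bulk, and self-interaction fails to protect chronology at leading order in $1/N$.
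\end{abstract}

\section{Introduction}
\label{sec:intro}

A time machine is a spacetime that is causally normal at first and later develops closed timelike curves (CTCs), with a chronology horizon between the two epochs. The response of free quantum fields to this horizon has long been studied. Their stress tensor typically diverges on it \cite{HK,KT,Frolov,Hawking}, and if the horizon is compactly generated, their two-point function is singular at some of its points \cite{KRW}.

Emparan and Toma\v{s}evi\'c \cite{ET1} used AdS/CFT to go beyond free fields. They found that the bulk dual of a conformal field theory (CFT) in two-dimensional Misner-AdS breaks apart at the chronology horizon. The piece dual to the chronal region is geodesically complete, so no excitation leaves it. In \cite{ET2} they obtained the same split for Misner-AdS in every dimension. To our knowledge, this is the most general holographic result on the formation of time machines so far.

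Misner horizons are very special, since all their generators are closed. A time machine made from a wormhole has instead an isolated closed null geodesic, the fountain, from which the other generators spiral away \cite{KT,Hawking,Thorne}. A bundle of light rays that circles the fountain is blueshifted, as in Misner space, but it is also defocused and in general twisted. Ref.~\cite{ET1} pointed out that a two-dimensional model may miss transverse effects, and these two are also absent from \cite{ET2}.

In this paper we include them exactly. We study conformally flat time machines with blueshift $h$, defocusing $f$ and twist angles $\theta_j$. Throughout the parameter range \eqref{range} we construct a smooth vacuum bulk, labelled by numbers $r_0$, $a$, $b_j$ that are fixed by $h$, $f$, $\theta_j$. We then establish three results.
\begin{enumerate}
\item The bulk is split from the non-chronal region if and only if $f=\theta_j=0$.
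\item Its analytic extension has no closed causal curve if and only if $r_0\max_j|b_j|\leq a$. This is an upper bound on the twist, and it always holds when $\theta_j=0$.
\item When $\theta_j=0$, the extension is geodesically complete for any amount of defocusing.
\end{enumerate}
So the mechanism of \cite{ET1,ET2} does not survive any defocusing or twist. Their conclusion, that interacting fields can protect chronology without backreaction on the time machine, does survive. It holds through a different mechanism, in a region of parameters whose boundary we find exactly.

The local form of our metrics is not new. Rotating AdS bubbles were introduced in \cite{BiRi,BaRo}. Ref.~\cite{BaRo} noticed that they break down at a finite time, suggested that this is a horizon, and found a timelike circle in one five-dimensional example. Ref.~\cite{AJ} showed that the breakdown is a regular horizon, and studied the extensions when there is a single rotation parameter. For $d=3$ the metric is the one used in \cite{HMR} for a CFT on the rotating BTZ black hole, whose stress tensor is finite on the inner horizon \cite{DRS,EFW}. What we add is the identification of these geometries as duals of time machines with a fountain, their global construction for all rotation parameters, and the three results above. Like the split of \cite{ET1}, these are statements about the classical bulk, that is, about the leading order in $1/N$.

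The paper is organized as follows: in Sec.~\ref{sec:geometry} we describe the time machines; in Sec.~\ref{sec:bulk} we build their duals and compute the stress tensor; in Sec.~\ref{sec:causal} we determine the causal structure of the bulk; we conclude in Sec.~\ref{sec:discussion}; App.~\ref{app:kerr} relates our metric to Kerr-AdS; App.~\ref{app:complete} proves geodesic completeness.

\section{Beyond Misner: time machines with a fountain}
\label{sec:geometry}

\subsection{Blueshift, defocusing and twist}

Start from Minkowski space in $d\geq3$ dimensions,
\beq
\eta=-dx^+dx^-+dy^2\,,\qquad y\in\R^{d-2}\,.
\eeq
We group the components of $y$ into $m=\lfloor (d-2)/2\rfloor$ complex coordinates $y_j$, plus a real one $y_0$ if $d$ is odd. For $h>0$, $f\geq0$ and real $\theta_j$, consider the map
\beq\label{gamma}
\gamma:\ (x^+,x^-,y_j,y_0)\mapsto\left(e^{-h}x^+,\,e^{-h-2f}x^-,\,e^{-\Delta+i\theta_j}y_j,\,e^{-\Delta}y_0\right),\qquad \Delta=h+f\,.
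\eeq
It combines a dilation, a boost and a rotation. It contracts every direction and rescales $\eta$ by $e^{-2\Delta}$. The quotient
\beq
M=\left(\R^{1,d-1}\setminus\{0\}\right)/\gamma
\eeq
is a Lorentzian Hopf manifold, with metric $e^{2\sigma}\eta$ for any smooth $\sigma$ such that $\sigma\circ\gamma=\sigma+\Delta$. The choice of $\sigma$ is immaterial for a CFT.

The squared interval between a point $x$ and its image $\gamma^nx$ is
\beq\label{interval}
4e^{-n\Delta}\sinh^2\frac{n\Delta}{2}\,\Big[\,y^2-(1-a_n^2)\,x^+x^-+\sum_j b_{j,n}^2|y_j|^2\Big],
\eeq
where
\beq
a_n=\frac{\sinh(nf/2)}{\sinh(n\Delta/2)}<1\,,\qquad b_{j,n}=\frac{\sin(n\theta_j/2)}{\sinh(n\Delta/2)}\,.
\eeq
This is positive outside the light cone of the origin, so no closed causal curve passes through the region $y^2>x^+x^-$. This is the chronal region. A point inside the cone is timelike separated from $\gamma^nx$ for large $n$, since $\gamma^nx\to0$, so it lies on a CTC. The future light cone thus projects to a compact chronology horizon $\cH\simeq S^1\times S^{d-2}$. The spatial sections of the chronal region have this same topology, which is that of a compactified space with a wormhole handle.

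The positive $x^-$ axis projects to a closed null geodesic. One turn towards the future takes $x$ to $\gamma^{-1}x$, multiplying $x^-$ by $e^{h+2f}$ and $e^\sigma$ by $e^{-\Delta}$. The affine length $\int e^{2\sigma}dx^-$ of successive turns is then multiplied by $e^{-h}$. The proper distance to a neighboring generator is multiplied by $e^{f}$, and its direction rotates by the angles $\theta_j$. Therefore $h$ is the blueshift, $f$ the defocusing and $\theta_j$ the twist. For $f>0$ this geodesic is a fountain: every generator except the $x^+$ axis spirals out of it. The two axes are then the only closed generators.

When $f=\theta_j=0$ all generators close. The half of $M$ where one Cartesian component $y^1$ is positive, with metric $\eta/(y^1)^2$, is then the Misner-AdS$_d$ spacetime of \cite{ET2}. Its two-dimensional version is the time machine of \cite{ET1}.

\subsection{Embedding in the null cone}

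It will be convenient to use points $P=(V^+,V^-,W^+,W^-,Y)$ of $\R^{2,d}$, with
\beq
\langle dP,dP\rangle=-dV^+dV^--dW^+dW^-+dY^2\,.
\eeq
We split $Y$ in the same way as $y$, and write
\beq
v=V^+V^-\,,\qquad w=W^+W^-\,,\qquad z_j=|Y_j|^2\,.
\eeq
The null cone is $Y^2=v+w$, and Minkowski space is the set of its rays with $V^+>0$,
\beq
x^\pm=W^\pm/V^+\,,\qquad y=Y/V^+\,,\qquad y^2-x^+x^-=V^-/V^+\,.
\eeq
The chronal region is $V^->0$. Define
\beq
\phi=\tfrac12\ln|V^+/V^-|\,,\qquad t=\tfrac12\ln|W^+/W^-|\,,\qquad \chi_j=\arg Y_j\,.
\eeq
The boosts $\pd_\phi$, $\pd_t$ and the rotations $\pd_{\chi_j}$ are regular everywhere, and $\gamma=\exp(\Delta k)$ with
\beq\label{k}
k=\pd_\phi+\Omega\,\pd_t+\sum_j\Theta_j\pd_{\chi_j}\,,\qquad \Omega=\frac f\Delta<1\,,\qquad \Theta_j=\frac{\theta_j}\Delta\,.
\eeq

The state of the CFT will single out a second vector,
\beq
u=\pd_\phi+a\,\pd_t+\sum_jb_j\pd_{\chi_j}\,,\qquad 0\leq a<1\,.
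\eeq
We set $\Xi=1-a^2$, and call $\cS$ the section of the null cone on which $u$ has unit norm,
\beq\label{S}
\cS:\qquad Y^2=v+w\,,\qquad v+a^2w+\sum_jb_j^2z_j=1\,.
\eeq
These equations imply
\beq\label{facts}
\max(v,w)>0\,,\qquad \Xi w=Y^2+\sum_jb_j^2z_j-1\geq-1\,.
\eeq
In Minkowski space, $u$ is a conformal Killing vector with norm
\beq\label{unorm}
|u|^2=y^2-\Xi\,x^+x^-+\sum_jb_j^2|y_j|^2\,.
\eeq
The part $\cS_+$ of $\cS$ with $V^+>0$ is the region $|u|^2>0$, with induced metric $g_b=\eta/|u|^2$. It contains the entire chronal region. We will call its complement $|u|^2\leq0$ in $M$ the \emph{core}, and the surface $|u|^2=0$ the \emph{wall}.

\section{The bulk dual}
\label{sec:bulk}

\subsection{Metric}

We set the AdS radius to one and take $r_0\geq1$ and $|b_j|<r_0$. For $r\geq r_0$ define
\beq
A=1+r^2\,,\qquad B=r^2+a^2\,,\qquad C_j=r^2-b_j^2\,,
\eeq
\beq\label{H}
U=r^{d-4}AB\prod_j\Big(1-\frac{b_j^2}{r^2}\Big)\,,\qquad H=1-\frac{\mu}{U}\,,\qquad \mu=U(r_0)\,.
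\eeq
A subscript $0$ on these functions means evaluation at $r_0$. On $(r_0,\infty)\times\cS$ we put the metric
\beq\label{bulk}
ds^2=\frac{F}{H}\,dr^2+g_r-\frac{1-H}{F}\,\omega^2\,,
\eeq
where
\begin{align}
g_r&=-A\,dV^+dV^--B\,dW^+dW^-+\sum_jC_j|dY_j|^2+r^2dY_0^2\,,\\
\omega&=\langle u,dP\rangle=v\,d\phi+a\,w\,dt+\sum_jb_jz_j\,d\chi_j\,,\\
F&=\frac vA+\frac{a^2w}{B}+\sum_j\frac{b_j^2z_j}{C_j}\,.
\end{align}
App.~\ref{app:kerr} shows that this is a continuation of Kerr-AdS, so it satisfies $R_{\mu\nu}=-d\,g_{\mu\nu}$. The advantage of the form \eqref{bulk} is that $g_r$, $\omega$ and $F$ are polynomial in $P$, and so remain analytic where $V^\pm$ or $W^\pm$ vanish.

Two inequalities will be used repeatedly. From $C_j\leq A$, \eqref{S} and \eqref{facts},
\beq\label{Fbound}
F\geq\frac1A+\frac{a^2\Xi\,w}{AB}\geq\frac{r^2}{AB}>0\,.
\eeq
Next, $U/B$ is increasing for $r\geq r_0\geq1$, so $U\geq\mu B/B_0$. Hence $H>0$ for $r>r_0$, the zero of $H$ at $r_0$ is simple, and
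\beq\label{epsbound}
\epsilon\,(r^2-r_0^2)\leq B_0\,,\qquad \epsilon\equiv\frac{1-H}{H}=\frac{\mu}{U-\mu}\,.
\eeq

To check the signature, observe that
\beq\label{adsmap}
(r,P)\mapsto\left(\sqrt A\,V^\pm,\ \sqrt B\,W^\pm,\ \sqrt{C_j}\,Y_j,\ rY_0\right)
\eeq
takes values in the unit AdS hyperboloid, and pulls its metric back to $F\,dr^2+g_r$. The map is linear and invertible in $P$, and $F>0$. It is therefore an immersion, and $g_r$ is Lorentzian on $\cS$. The vector
\beq
\xi=\frac1A\pd_\phi+\frac aB\pd_t+\sum_j\frac{b_j}{C_j}\pd_{\chi_j}
\eeq
obeys $g_r(\xi,\cdot)=\omega$ and $\omega(\xi)=F$. Then $g_\perp=g_r-\omega^2/F$ has kernel $\xi$, and
\beq\label{split}
ds^2=\frac FH\,dr^2+\frac HF\,\omega^2+g_\perp\,,\qquad
g^{-1}=\frac HF\,\pd_r^2+g_r^{-1}+\frac\epsilon F\,\xi^2\,.
\eeq
So \eqref{bulk} is analytic and Lorentzian for all $r>r_0$.

\subsection{Regularity}

At $r=r_0$ the orbits of $\xi$ shrink to zero size. For the bulk to close off smoothly they must be the circles of the identification $\gamma$, with the right period. We thus require $k=A_0\,\xi(r_0)$ and
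\beq\label{reg}
\Omega=\frac{a(1+r_0^2)}{r_0^2+a^2}\,,\qquad \Theta_j=\frac{b_j(1+r_0^2)}{r_0^2-b_j^2}\,,\qquad \Delta=\frac{4\pi}{A_0H'(r_0)}\,.
\eeq

Let us verify that this suffices. Since $k-A_0\xi=O(r-r_0)$, eq.~\eqref{split} gives
\beq
g(k,\cdot)=O(r-r_0)\,,\qquad g(k,k)=A_0^2HF+O\big((r-r_0)^2\big)\,.
\eeq
Choose coordinates $\psi=\ln V^+$ and $\beta^i$ on $\cS_+$ such that $k=\pd_\psi$, and set $r=r_0+\varrho^2$ and $\vartheta=2\pi\psi/\Delta$. Then
\beq
ds^2=\frac{4F_0}{H'(r_0)}\left(d\varrho^2+\varrho^2d\vartheta^2\right)+c\,(\varrho\,d\varrho)^2+c'(\varrho^2d\vartheta)^2+c_i\,\varrho^2d\vartheta\,d\beta^i+g_{ij}\,d\beta^id\beta^j\,,
\eeq
with coefficients analytic in $\varrho^2$ and $\beta^i$. The forms $\varrho\,d\varrho$ and $\varrho^2d\vartheta$ are analytic in Cartesian coordinates of the $(\varrho,\vartheta)$ plane. At $\varrho=0$, $g_{ij}$ is $g_\perp$ restricted to a complement of its kernel, so it is Lorentzian. The metric is therefore analytic and non-degenerate at $r=r_0$, which we call the \emph{cap}. We denote by $\cB$ the resulting manifold over $\cS_+/\gamma$.

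For fixed $r_0\geq1$, the first two equations in \eqref{reg} have unique solutions $a\in[0,1)$ and $b_j\in(-r_0,r_0)$. These satisfy $a\leq\Omega$, and they vanish exactly when $f$ and $\theta_j$ do. With $S=r_0+1/r_0$, the same equations give
\beq
\frac{2r_0A_0}{B_0}=S+\sqrt{S^2-4\Omega^2}\,,\qquad \frac{2r_0A_0}{C_{j,0}}=S+\sqrt{S^2+4\Theta_j^2}\,.
\eeq
Using $H'(r_0)=U'(r_0)/U(r_0)$, the third equation becomes
\beq\label{r0}
\frac{4\pi}\Delta=(d-3-m)S+2r_0+\sqrt{S^2-4\Omega^2}+\sum_j\sqrt{S^2+4\Theta_j^2}\,.
\eeq
The right-hand side increases without bound for $r_0\geq1$. Hence there is exactly one solution with $r_0\geq1$ whenever
\beq\label{range}
(d-2-m)\Delta+\sqrt{\Delta^2-f^2}+\sum_j\sqrt{\Delta^2+\theta_j^2}\leq2\pi\,,
\eeq
and we assume this from now on.\footnote{The condition $r_0\geq1$ is the one for which the parent black hole has Euclidean action no larger than thermal AdS \cite{GPP}. For $f=\theta_j=0$ it reads $\Delta\leq2\pi/(d-1)$, as in \cite{ET2}. We will not rely on Euclidean arguments. If two choices of $\theta_j$ differing by $2\pi$ both obey \eqref{range}, they give two bulks for the same $M$, and our results apply to each.} When $d=3,4,5$, this includes all sufficiently slow time machines ($\Delta\ll1$), with any twist $|\theta_j|\leq\pi$.

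\paragraph{Extension to $V^+\leq0$.}
Some geodesics leave $\cB$ through $V^+=0$. To be sure that we do not remove CTCs by truncating the spacetime, we continue it further when $a>0$. The rays of the null cone can be written as
\beq\label{cylinder}
(V^\pm,W^\pm,Y)\propto(\cos T\pm n_1,\ \sin T\pm n_2,\ n_\perp)\,,\qquad n\in S^{d-1}\,.
\eeq
As usual in AdS, we unwrap the time $T$. Let $\widetilde\cS$ be the component of the unwrapped $\cS$ that contains a copy of $\cS_+$.

By \eqref{facts}, $V^+$ and $W^+$ never vanish together. So $\frac12\ln\big((V^+)^2+|W^+|^{2/\Omega}\big)$ is a continuous function on $\widetilde\cS$, and it grows at unit rate along $k$. The flow of $k$ is therefore free and proper. The regularity argument applies everywhere, with $\psi=\ln|V^+|$ or $\psi=\Omega^{-1}\ln|W^+|$, and yields an analytic spacetime $\widetilde\cB\supset\cB$ over $\widetilde\cS/\gamma$. When $a=0$ we simply put $\widetilde\cB=\cB$.

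\subsection{Stress tensor}

At large $r$ we have $F\simeq r^{-2}$, $U\simeq r^d$ and $ds^2\simeq dr^2/r^2+r^2g_b$. The conformal boundary of $\cB$ at $r\to\infty$ is thus the time machine $M$ with its core removed.

The leading deviation from the pure AdS metric $F\,dr^2+g_r$ is $\mu r^{-d}(dr^2/r^2-r^2\omega^2)$. The shift $r\to r\,(1+\mu r^{-d}/2d)$ removes its radial part and leaves $\mu r^{2-d}(g_b/d-\omega^2)$. Pure AdS has zero stress tensor in the flat frame, so the holographic dictionary \cite{dHSS} gives, in that frame,
\beq\label{stress}
\langle T_{ij}\rangle=\frac{\mu}{16\pi G}\,\frac1{|u|^d}\left(\eta_{ij}-d\,\frac{u_iu_j}{|u|^2}\right).
\eeq
This is the rigidly rotating fluid of \cite{BLLM}, continued to a spacelike velocity. In a frame $e^{2\sigma}\eta$ it acquires a smooth factor and, for even $d$, a smooth anomalous term. Since $\langle T_{ij}\rangle\langle T^{ij}\rangle\propto|u|^{-2d}$, it diverges precisely on the wall.

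On the chronology horizon,
\beq\label{uonH}
|u|^2\big|_\cH=a^2y^2+\sum_jb_j^2|y_j|^2\,.
\eeq
When $f=\theta_j=0$ the wall coincides with the horizon, as in \cite{ET1,ET2}. When $f>0$ it lies behind the horizon, and touches it only along the two closed null geodesics $y=0$. The stress tensor is finite at all other points of $\cH$. Approaching the fountain in the plane $y=0$ from $x^+<0$, we find the negative flux
\beq
\langle T_{++}\rangle=-\frac{d\,\mu}{64\pi G}\,\frac{(1+a)^2(x^-)^2}{\left(\Xi\,|x^+|\,x^-\right)^{(d+2)/2}}\,.
\eeq
In $d=4$ this is the inverse cubic law known for free fields in wormhole time machines \cite{KT,Hawking}.

\paragraph{Comparison with free fields.}
The image sum for a free field is singular on the polarized hypersurfaces \cite{KT}, where \eqref{interval} vanishes. These have the same form as the wall, with $(a_n,b_{j,n})$ in place of $(a,b_j)$, and they accumulate on $\cH$ as $n\to\infty$. The holographic CFT has a single such surface. The same contrast was observed for the rotating BTZ black hole in \cite{EFW}.

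\section{Causal structure of the bulk}
\label{sec:causal}

\subsection{Horizons and patches}

We need the norms of a few gradients. By \eqref{adsmap}, any function $\Phi(r,P)$ satisfies
\beq\label{grad}
g_r^{-1}(d\Phi,d\Phi)=|d\Phi|^2_{\rm AdS}-\frac{(\pd_r\Phi)^2}{F}\,.
\eeq
Take $\Phi=\sqrt A\,V^\pm$ or $\Phi=\sqrt B\,W^\pm$. Then $|d\Phi|^2_{\rm AdS}=\Phi^2$, and both $\pd_r\Phi$ and $\xi(\Phi)$ are proportional to $\Phi$. It follows from \eqref{split} that the four hypersurfaces
\beq\label{horizons}
V^+=0\,,\qquad V^-=0\,,\qquad W^+=0\,,\qquad W^-=0
\eeq
are null in the bulk.

On the cylinder \eqref{cylinder}, each of them is a union of graphs over $S^{d-1}$, such as $T=\pm\arccos(-n_1)$ modulo $2\pi$. Each graph divides the cylinder into a past and a future side. The graphs of one family are smooth and disjoint except at points where $v=w=0$, and these do not belong to $\cS$. Every graph therefore gives a closed, smooth null hypersurface that separates $\widetilde\cB$. Vectors that are timelike for $g_r$ are timelike for $g$, and by continuity in $r$ the future side is the same as on the boundary.

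A future-directed causal curve can enter such a hypersurface only from its past side, and leave it only to its future side. Consequently, a closed causal curve that meets one of the hypersurfaces \eqref{horizons} is contained in it. Any other closed causal curve stays in a single patch, of one of the types
\beq
\text{I}:\ v>0>w\,,\qquad \text{II}:\ v>0,\ w>0\,,\qquad \text{III}:\ w>0>v\,.
\eeq
In $\cB$, types I and II lie over the chronal region, and type III over the non-chronal one. This way of dividing the problem is familiar from the Kerr and BTZ geometries \cite{Carter,BHTZ}.

\subsection{$(f,\theta_j)\neq0$: Crossing the chronology horizon}

If $f=\theta_j=0$, then $v=1$ on $\cS$ and the metric is
\beq
ds^2=\frac{dr^2}{AH}+AH\,d\phi^2+r^2ds^2(\text{dS}_{d-1})\,,\qquad AH=r^2+1-\frac{\mu}{r^{d-2}}\,.
\eeq
This is the chronal bulk of \cite{ET2}. It is geodesically complete and has no patch of type III.

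In every other case, \eqref{uonH} is positive on a dense open subset of $\cH$. Above this subset there is a smooth null hypersurface $V^-=0$ in $\cB$, which extends from the boundary down to the cap. Any timelike geodesic through one of its points passes from the chronal part of the bulk to the non-chronal part. Moreover, a compact timelike curve in $\cS_+$ that crosses $\cH$ is also timelike when placed at large constant $r$. Following \cite{ET1}, we describe excitations of the CFT by bulk trajectories, and conclude:
\begin{quote}
The bulk splits at the chronology horizon if and only if $f=\theta_j=0$. With any defocusing or twist, excitations of the CFT can cross the horizon.
\end{quote}

The crossing does not take long. For $\theta_j=0$, set $q=|Y|$. In a patch of type II, where $1<q<1/a$, the only negative term in the diagonal form \eqref{diag} of the metric is the one in $dq^2$. An observer who stays at $r\leq r_1$ therefore spends there a proper time of at most
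\beq
\sqrt{1+r_1^2}\int_1^{1/a}\frac{dq}{\sqrt{(q^2-1)(1-a^2q^2)}}\simeq\sqrt{1+r_1^2}\,\ln\frac4a\qquad(a\ll1)\,.
\eeq
This bound diverges only logarithmically in the Misner limit.

\subsection{$b\,r_0\leq a$: Chronology protection by a wall}

Let $b=\max_j|b_j|$, with $b=0$ if $d=3$, and assume that $b\,r_0\leq a$. We will exhibit a function with timelike gradient in every patch, and then examine the horizons. All the functions we use are invariant under $k$, so they are well defined on $\widetilde\cB$, including the cap.

\paragraph{Type II.}
The function $\ln(w/v)$ is annihilated by $\xi$. Applying \eqref{grad} to $\ln(Bw/Av)$, we get
\beq
|d\ln(w/v)|^2\leq-\frac4{Av}-\frac4{Bw}<0\,.
\eeq

\paragraph{Type I.}
Here, and in type III, we use $\tau=\Omega\phi-t$. From \eqref{split} and \eqref{grad},
\beq\label{dtau}
|d\tau|^2=\frac{\Omega^2}{Av}+\frac1{Bw}+\frac{\epsilon\,\delta^2}F\,,\qquad
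\delta\equiv\xi(\tau)=\frac\Omega A-\frac aB=\frac{a\,\Xi\,(r^2-r_0^2)}{B_0AB}\,.
\eeq
The last term in $|d\tau|^2$ vanishes at the cap. Elsewhere, \eqref{epsbound} gives
\beq\label{key}
\frac{\epsilon\,\delta^2}F\leq\frac{a\,\Xi\,\delta}{ABF}\,.
\eeq
In type I we have $|w|\leq v$, because $Y^2\geq0$, and $|w|\leq1/\Xi$, by \eqref{facts}. Hence
\beq
\frac{\Omega^2}{Av}+\frac1{Bw}\leq-\frac1{|w|}\left(\frac1B-\frac{\Omega^2}A\right)\leq-\frac{\Xi^2}{AB}\,.
\eeq
On the other hand, $ABF\geq r^2$ bounds \eqref{key} by $a^2\Xi^2/(B_0AB)$. Since $a^2<B_0$, we obtain $|d\tau|^2<0$.

\paragraph{Type III.}
This type occurs only if $a>0$, since $a=0$ now forces $b=0$ and $v=1$. Eq.~\eqref{S} gives $|v|<a^2w+b^2(w-|v|)$, that is,
\beq\label{ratio}
\frac{|v|}w<\frac{a^2+b^2}{1+b^2}\,.
\eeq
The threshold enters through the identity
\beq\label{threshold}
a\Omega-\frac{a^2+b^2}{1+b^2}=\frac{\Xi\,(a^2-b^2r_0^2)}{B_0(1+b^2)}\,.
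\eeq
By our assumption this is non-negative. So $|v|<a\Omega w$, and
\beq
\frac{\Omega^2}{Av}+\frac1{Bw}<-\frac1w\left(\frac\Omega{aA}-\frac1B\right)=-\frac\delta{aw}\,.
\eeq
The first inequality in \eqref{Fbound} gives $ABF>a^2\Xi w$, so \eqref{key} is at most $\delta/(aw)$. Again $|d\tau|^2<0$.

\paragraph{Horizons.}
A closed causal curve that meets $V^+=V^-=0$ would have to lie in both null hypersurfaces. This is impossible, since their intersection is spacelike. The same holds for $W^+=W^-=0$.

Away from these surfaces, the curve would be a generator of one of the hypersurfaces \eqref{horizons}. The vector $\pd_\phi$ is null and tangent to $V^\mp=0$, and $\pd_t$ is null and tangent to $W^\mp=0$, so these vectors are the generators. On $V^\mp=0$ and on $W^\mp=0$ consider the $k$-invariant function
\beq
I_\pm=\ln|W^\pm|-\Omega\ln|V^\pm|\,,
\eeq
which is finite there by \eqref{facts}. It satisfies $\pd_tI_\pm=\pm1$ and $\pd_\phi I_\pm=\mp\Omega$, and $\Omega>0$ whenever $V^\mp=0$ occurs. So no generator closes.

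\medskip

This proves that $\widetilde\cB$ contains no closed causal curve. The same argument applies to the boundary $\cS_+/\gamma$. There $|d\tau|^2=\Omega^2/v+1/w$, which is negative in type I because $\Omega<1$, and in type III because $|v|<a\Omega w\leq\Omega^2w$. We arrive at the following:
\begin{quote}
If $b\,r_0\leq a$, the extended bulk has no closed causal curves. Every closed causal curve of the time machine meets the core, which is enclosed by the wall where the stress tensor diverges.
\end{quote}
When $\theta_j=0$, App.~\ref{app:complete} shows in addition that $\widetilde\cB$ is geodesically complete. This covers all our time machines in $d=3$, and all the untwisted ones in higher dimensions. An excitation can cross the chronology horizon and then fall freely forever, without meeting a singularity, but it cannot return to its own past.

\subsection{$b\,r_0>a$: Closed timelike curves in the bulk}

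Suppose now that $b\,r_0>a$, and label the planes so that $|b_1|=b$. Consider the points of $\cS_+$ with $W^\pm>0$ and with $Y$ in the plane $Y_1$. Solving \eqref{S},
\beq\label{family}
w=\frac{1-(1+b^2)v}{a^2+b^2}\,,\qquad z_1=\frac{1-\Xi v}{a^2+b^2}\,.
\eeq
On the cap, where $H=0$, the norm of the rotation is
\beq
|\pd_{\chi_1}|^2=C_{1,0}\,z_1-\frac{b^2z_1^2}{F_0}=\frac{C_{1,0}\,z_1}{A_0F_0}\,\left(v+a\Omega w\right).
\eeq
As $v\to-\infty$, the ratio $|v|/w$ approaches the bound \eqref{ratio}. By \eqref{threshold}, this bound now exceeds $a\Omega$. For sufficiently negative $v$, the circles of $\chi_1$ on and near the cap are therefore CTCs.

They can be reached from the chronal part of the bulk. Follow the family \eqref{family} at fixed $r$, $t$ and $\chi_1$, with $\ln V^+=\Lambda v+\text{const}$. Using $v$ as parameter, the tangent has norm at most $-A\Lambda(1-\Lambda v)+c$, where $c$ is independent of $\Lambda$ on a bounded range of $v$. For large $\Lambda$ this is negative all the way from $v=1/(2\Lambda)>0$ to the CTC. The curve is timelike and crosses the future horizon $V^-=0$. Thus:
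\begin{quote}
If $b\,r_0>a$, CTCs form to the future of the chronal region, in a bulk that is smooth and empty of matter.
\end{quote}

Pure twist is the extreme case. When $f=0$ and $\theta_j\neq0$, the CTCs begin immediately behind the horizon, and they are also present on the boundary, where the stress tensor is finite. Indeed, $\pd_\phi$ is timelike for $v<0$ and tangent to the tori generated by $k$ and the $\pd_{\chi_j}$. A nearby rational direction on such a torus is closed and timelike. No second, entangled CFT is involved, in contrast with the bulk wormholes of \cite{ET1}.

Since $\Theta_j$ increases with $b_j$ in \eqref{reg}, we can express the criterion as a bound on the twist. Chronology is protected if and only if
\beq\label{thetastar}
\max_j|\theta_j|\leq f\,\frac{r_0\,(r_0^2+a^2)}{r_0^4-a^2}\,.
\eeq
For a slow time machine with small twist, \eqref{r0} gives $r_0\simeq4\pi/(d\,\Delta)$, and the right-hand side is approximately $d\,f(h+f)/4\pi$.

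\section{Discussion}
\label{sec:discussion}

We have found exact holographic duals for time machines with a fountain, and determined when they protect chronology. In the Misner spacetimes of \cite{ET1,ET2}, the chronology horizon and the divergence of the stress tensor coincide, and this is why the bulk splits there. Defocusing or twist moves the divergence behind the horizon, except along some of its generators. What decides the outcome is then whether CTCs appear before the wall is reached. Below the threshold \eqref{thetastar} they do not, and above it they do.

These conclusions have limits. First, initial data do not determine the geometry beyond a Cauchy horizon. The crossing needs only the smoothness of the bulk at $V^-=0$, but our statements about CTCs refer to the analytic continuation. For $a>0$ this continuation has a further asymptotic region behind the horizon, at $|Y|\to\infty$ with $r$ fixed, and it does not describe the CFT inside the core. Second, we have proved geodesic completeness only for $\theta_j=0$. Third, we have not treated time machines outside the range \eqref{range}, nor those that are not conformally flat, such as fountains with unequal defocusing in different directions.

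Finally, the bulk horizon resembles the inner horizon of a Kerr black hole. The arguments of \cite{HWZ,ET3} suggest that perturbations or quantum corrections will make it singular, although we have not shown this. If so, nothing would cross the horizon once they are included. For a generic fountain, however, the barrier would come from a Cauchy horizon instability in the bulk, since the unperturbed large-$N$ state provides none.

\appendix

\section{Continuation from Kerr-AdS}
\label{app:kerr}

The general Kerr-AdS$_{d+1}$ metric was found in \cite{GLPP}, and it was shown to be Einstein in every dimension in \cite{HHOY}. We use the non-rotating frame of \cite{GPP}. It has angles $\varphi_i$, rotation parameters $\alpha_i$, and direction cosines that we write as $\sqrt{1-\alpha_i^2}\,\zeta_i$, for $i=1,\dots,m+1$. For odd $d$ there is one more cosine $\zeta_0$, with $\alpha_0=0$ and no angle. The metric is
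\begin{align}
ds^2={}&-(1+r^2)\left(Z\,d\hat t^{\,2}+(d\sqrt Z)^2\right)+\sum_i(r^2+\alpha_i^2)\left(d\zeta_i^2+\zeta_i^2d\varphi_i^2\right)\nonumber\\
&+\frac{F\,dr^2}{1-\mu/U}+\frac{\mu}{UF}\Big(Z\,d\hat t-\sum_i\alpha_i\zeta_i^2d\varphi_i\Big)^2,
\end{align}
where $\sum_i(1-\alpha_i^2)\zeta_i^2=1$ and
\beq
Z=\sum_i\zeta_i^2\,,\qquad U=r^{d-2}(1+r^2)\prod_i\Big(1+\frac{\alpha_i^2}{r^2}\Big)\,,\qquad F=\frac Z{1+r^2}-\sum_i\frac{\alpha_i^2\zeta_i^2}{r^2+\alpha_i^2}\,.
\eeq
Now substitute
\beq
\hat t=i\phi\,,\qquad (\alpha_{m+1},\zeta_{m+1}^2,\varphi_{m+1})=(a,-w,it)\,,\qquad(\alpha_j,\zeta_j^2,\varphi_j)=(-ib_j,z_j,\chi_j)\,,
\eeq
with $\zeta_0=Y_0$. Then $Z=v$, the constraint becomes \eqref{S}, and $U$ and $F$ take their values in Sec.~\ref{sec:bulk}. The first line of the metric becomes $g_r$, and the one-form in the last term becomes $i\omega$. This is \eqref{bulk}. The Einstein equations are analytic identities in the coordinates and parameters, so they continue to hold, and by analyticity they hold on all of $\widetilde\cB$.

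\section{Geodesic completeness without twist}
\label{app:complete}

Let $b_j=0$ and $0\leq a<1$. Define
\beq
q=|Y|\,,\qquad\rho^2=r^2+a^2q^2\,,\qquad X=(1-q^2)(1-a^2q^2)\,,\qquad R=ABH\,.
\eeq
Then $v=(1-a^2q^2)/\Xi$, $w=(q^2-1)/\Xi$ and $F=\rho^2/(AB)$. The metric takes the form
\beq\label{diag}
ds^2=\rho^2\left(\frac{dr^2}R+\frac{dq^2}X\right)+\frac R{\rho^2}\,\omega^2-\frac X{\Xi^2\rho^2}\left(aA\,d\phi-B\,dt\right)^2+r^2q^2d\Omega_{d-3}^2\,.
\eeq
Its inverse separates in the manner of \cite{Carter}. For a geodesic with momentum $p$ and constant norm $\kappa$, we have $\rho^2\left(g^{-1}(p,p)-\kappa\right)=\mathcal R+\mathcal A=0$, where
\begin{align}
\mathcal R&=R\,p_r^2+\frac{J^2}R+\frac{a^2L^2}{r^2}-(p_\phi+ap_t)^2-\kappa r^2\,,\qquad J=Bp_\phi+aAp_t\,,\\
\mathcal A&=g_b^{-1}(p,p)-\kappa a^2q^2\,,\qquad g_b^{-1}(p,p)=Xp_q^2+\frac{p_\phi^2}v+\frac{p_t^2}w+\frac{L^2}{q^2}\,.
\end{align}
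Here $L$ is the angular momentum of $Y$, which is zero if $d=3$. Since $g_b$ is analytic on $\cS$, the decomposition also holds on the horizons and at $q=0$. The functions $\mathcal R$ and $\mathcal A$ Poisson-commute, so $\mathcal A=-\mathcal R=E$ is conserved.

Let $s$ be the affine parameter, and let primes denote derivatives with respect to $\lambda$, where $d\lambda=ds/\rho^2$. The motion in $\lambda$ has Hamiltonian $(\mathcal R+\mathcal A)/2$. A bounded range of $s$ gives a bounded range of $\lambda$, because $\rho\geq r_0$. We assume at first that $p_\phi+\Omega p_t\neq0$, so that the geodesic never meets the cap, where $k$ vanishes.

\paragraph{Bounds on $r$ and $q$.}
The separated equations give
\begin{align}
r'^2&\leq R\left(\kappa r^2+(p_\phi+ap_t)^2-E\right),\\
(qq')^2&=q^2X(E+\kappa a^2q^2)+\Xi^2q^2(wp_\phi^2+vp_t^2)-XL^2\,.
\end{align}
The first right-hand side is $O(r^6)$. The second is $O(q^8)$, and $O(q^4)$ if $a=0$. Dividing by $\rho^4$, we obtain $|dr/ds|\leq c\,r$ and $|d(q^2)/ds|\leq c\,(1+q^2)$ for some constant $c$. So $r$ and $q$ remain bounded on bounded intervals of $s$.

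\paragraph{The flow of $\mathcal A$.}
This flow is the motion of a particle $\hat P(\lambda)$ on $\cS$ in a quadratic potential, with $\langle\hat P',\hat P'\rangle=E+\kappa a^2q^2$. Let $\mathsf M$ multiply $V^\pm$ by $1$, $W^\pm$ by $a^2$ and $Y$ by $0$. The constraints are $\langle\hat P,\hat P\rangle=0$ and $\langle\hat P,\mathsf M\hat P\rangle=-1$, and the equation of motion is
\beq\label{linear}
\hat P''=\kappa a^2\,\hat Y+\ell_1\hat P+\ell_2\,\mathsf M\hat P\,.
\eeq
Differentiating the constraints twice fixes the multipliers,
\beq
\ell_2=E+2\kappa a^2q^2\,,\qquad\ell_1=\langle\hat P',\mathsf M\hat P'\rangle+\ell_2\langle\hat P,\mathsf M^2\hat P\rangle\,.
\eeq
On $\cS$ we have $\langle\hat P,\mathsf M^2\hat P\rangle=a^2q^2-1-a^2$, and \eqref{linear} implies
\beq
\langle\hat P',\mathsf M\hat P'\rangle'=\ell_2\,\langle\hat P,\mathsf M^2\hat P\rangle'=\ell_2\,a^2(q^2)'\,.
\eeq
Along each trajectory, both multipliers are therefore polynomials in $q^2$. Hence \eqref{linear} is a linear equation with bounded coefficients, and $\hat P$ and $\hat P'$ remain bounded.

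\paragraph{The flow of $\mathcal R$.}
Besides changing $r$, this flow moves the point of $\cS$ along the Killing vector
\beq\label{drift}
\frac{JB}R\,k-(\Omega-a)\,\frac{J\,(r^2-r_0^2)}R\,\pd_t-(p_\phi+ap_t)\,u+\frac{a^2}{r^2}\,\mathsf L\,,
\eeq
where $\mathsf L$ is the fixed rotation generated by $L^2/2$. These vectors commute with each other and preserve $\mathcal A$. The true position $P(\lambda)$ is thus $\hat P(\lambda)$ transported by the integral of \eqref{drift}. Since $R$ has a simple zero at $r_0$, all the coefficients are bounded except that of $k$, which is bounded away from the cap.

\paragraph{Conclusion.}
On a bounded interval of $s$, the projection of the geodesic to the space of orbits of $k$ stays in a compact set and is Lipschitz. The bounds depend only on the conserved quantities and on the initial point and momentum in $\cS$. They are therefore locally uniform in the initial data, also near the cap. Initial data with $p_\phi+\Omega p_t\neq0$ are dense, so by continuous dependence the same bounds hold for every geodesic.

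Suppose then that a geodesic is defined for $s<s_*<\infty$. Its projection converges as $s\to s_*$. If the limit has $r=r_0$, the limiting orbit is a single point and the geodesic converges to it. If the limit has $r>r_0$, the coefficient of $k$ in \eqref{drift} is bounded near $s_*$, and the geodesic again converges. A geodesic that has a limit point of this kind, i.e., an endpoint, extends beyond it (\cite{ONeill}, Ch.~5, Lemma~8). Therefore $\widetilde\cB$ is geodesically complete.

\end{document}
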